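\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{quest*}{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\mA}{\mathcal A}
\newcommand{\mI}{\mathcal I}
\newcommand{\mZ}{\mathcal Z}
\newcommand{\mB}{\mathfrak B}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Hom}{Hom}

\title[Khintchine recurrence for parallelograms]{Khintchine type recurrence for parallelogram patterns in abelian groups: a complete classification}
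\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine all countable abelian groups $G$ and integers $a,b$ such that
$$\{g\in G:\mu(A\cap T_{ag}^{-1}A\cap T_{bg}^{-1}A\cap T_{(a+b)g}^{-1}A)>\mu(A)^4-\varepsilon\}$$
is syndetic for every ergodic $G$-system, every measurable set $A$ and every $\varepsilon>0$ (Theorem \ref{main}). Shalom, and independently Ackelsberg, Bergelson and Best, proved syndeticity when $aG$, $bG$ and $(a\pm b)G$ all have finite index. For four-term progressions, the exact condition turns out to be that $4G$ has finite index in $2G$. In particular the property fails for geometric progressions in $(\mathbb Q_{>0},\cdot)$, which answers a question of Ackelsberg, Bergelson and Shalom.
\end{abstract}
\maketitle

\section{Introduction}
A Khintchine type theorem says that a configuration returns to a set, for syndetically many values of its parameter, almost as often as it would return to a random set of the same measure. This paper concerns the configuration $\{0,ag,bg,(a+b)g\}$, where $a,b\in\Z$ and $g$ ranges over a countable abelian group $G$. A \emph{$G$-system} is an action $(T_g)_{g\in G}$ by measure preserving maps of a standard probability space $(X,\mu)$. A subset of $G$ is \emph{syndetic} if finitely many of its translates cover $G$.

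\begin{defn}
The triple $(G,a,b)$ has the \emph{large intersections property} if for every ergodic $G$-system, every measurable $A\subseteq X$ and every $\varepsilon>0$, the set
$$\{g\in G:\mu(A\cap T_{ag}^{-1}A\cap T_{bg}^{-1}A\cap T_{(a+b)g}^{-1}A)>\mu(A)^4-\varepsilon\}$$
is syndetic.
\end{defn}

Bergelson, Host and Kra \cite{BHK} proved this for $(\Z,1,2)$, and Frantzikinakis \cite{Fran} for all $(\Z,a,b)$. Bergelson, Tao and Ziegler \cite{BTZ} treated $\F_p^\omega$, where $M^\omega$ denotes the direct sum of countably many copies of $M$. To our knowledge, the most general result so far is the following.

\begin{thm}[Shalom {\cite[Theorem 1.3]{Sh}}; Ackelsberg, Bergelson and Best {\cite[Theorem 1.11]{ABB}}]\label{old}
If $aG$, $bG$, $(a+b)G$ and $(a-b)G$ have finite index in $G$, then $(G,a,b)$ has the large intersections property.
\end{thm}

Shalom asked when these assumptions can be dropped. For the three-point pattern $\{0,ag,bg\}$, Ackelsberg, Bergelson and Shalom \cite[Theorem 1.13]{ABS} showed that one finite index assumption suffices; see also \cite{Ack}. For four points they left open the case of geometric progressions in $(\mathbb Q_{>0},\cdot)\cong\Z^\omega$ \cite[Question 1.19]{ABS}. We give a full answer. The case $ab=0$ follows from Khintchine's theorem, so we exclude it.

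\begin{thm}[Classification]\label{main}
Let $G$ be a countable abelian group, let $a,b$ be non-zero integers and let $d=\gcd(a,b)$. Call the pair $(a,b)$ \emph{odd} if $a/d$ and $b/d$ are both odd. Then $(G,a,b)$ has the large intersections property if and only if, possibly after interchanging $a$ and $b$, one of the following holds.
\begin{enumerate}[(i)]
\item $[G:aG]<\infty$ and $[bG:b^2G]<\infty$. If the pair is odd, then in addition $[cG:2cG]<\infty$ for at least one $c\in\{a+b,a-b\}$.
\item The group $\operatorname{lcm}(a,b)G$ is finite.
\item The pair is odd and $2bG$ is finite.
\end{enumerate}
\end{thm}

Cases (ii) and (iii) are degenerate: on a subgroup of finite index the pattern becomes a rectangle with independent sides. The content of the theorem is that (i) is sufficient and that there are no further cases.

\begin{cor}[Four-term progressions]\label{AP}
The triple $(G,1,2)$ has the large intersections property if and only if $[2G:4G]<\infty$.
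\end{cor}

For this pattern Theorem \ref{old} requires $2G$ and $3G$ to have finite index. By Corollary \ref{AP} the prime $3$ plays no role. The property holds in $\Z[1/2]^\omega$ and in $\F_2^\omega\oplus\F_3^\omega\oplus\Z$, and it fails in $(\Z/4\Z)^\omega$ and in $\Z^\omega$. Thus the answer to \cite[Question 1.19]{ABS} is negative. Remark \ref{three} settles \cite[Question 1.18]{ABS} as well.

The ergodic correspondence principle \cite[Theorem 2.8]{BF} gives the usual consequence for the upper Banach density $d^*$.

\begin{thm}[Density result]
Suppose that $(G,a,b)$ satisfies one of (i)--(iii). Then for every $E\subseteq G$ and $\varepsilon>0$ the following set is syndetic:
$$\{g: d^*(E\cap(E-ag)\cap(E-bg)\cap(E-(a+b)g))>d^*(E)^4-\varepsilon\}.$$
\end{thm}

\subsection{Quadratic eigenfunctions and a reflection}
Both proofs of Theorem \ref{old} pass to the Conze--Lesigne factor, whose structure is now known for all countable abelian groups \cite{JST}. Under (i) this factor need not be characteristic, and we do not use it. We work instead with functions whose orbit under a subgroup becomes precompact after multiplication by suitable eigenfunctions. The eigenvalues that are needed form a quasi-homomorphism, the \emph{symbol} of the function. We show that a non-zero average forces the four symbols to agree up to sign. It follows that the reflection exchanging $(0,b)$ with $(a+b,a)$ defines a positive semidefinite form, and the Cauchy--Schwarz inequality finishes the proof, as it does in \cite{BHK}. The localization to Bohr neighborhoods follows Frantzikinakis \cite{Fran}, and the $b$-torsion is split off with extension techniques of Host \cite{Host} and Austin \cite{Aus}.

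When $[bG:b^2G]=\infty$, the pair of points $x$, $x+bg$ can detect bilinear forms which are not symmetric. The reflection transposes these forms, and positivity is lost. This is the source of the main counterexample, Proposition \ref{exotic}. Other counterexamples built from quadratic phases appear in \cite{Gow2,SSZ,BSST}; the last of these also exploits non-symmetric forms, for matrix patterns.

We do not determine the correct lower bound in the cases where $\mu(A)^4$ fails.

\begin{quest*}
Is there an exponent $\ell$ such that, for four-term progressions, the recurrence holds in every countable abelian group with $\mu(A)^\ell$ in place of $\mu(A)^4$?
\end{quest*}

\textbf{Convention.} We write $s=a+b$, $t=b-a$, $(c_0,c_1,c_2,c_3)=(0,a,b,s)$ and
$$I_g(f_0,f_1,f_2,f_3)=\int_X\prod_{i=0}^3T_{c_ig}f_i\,d\mu,\qquad I_g(f)=I_g(f,f,f,f),$$
where $T_gf=f\circ T_g$. Note that $I_g(f)$ does not change if $a$ and $b$ are interchanged, or if $b$ is replaced by $-b$. We put $G[n]=\{g:ng=0\}$, $\Delta_gf=T_gf\cdot\bar f$, $\T=\R/\Z$ and $e(x)=e^{2\pi ix}$. The $\sigma$-algebra of $H$-invariant sets is $\mI_H$. Groups of characters are written additively.

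\section{Box seminorms control the averages}
We denote by $\E_{g\in G}$ an invariant mean on $G$, extended weakly to bounded sequences in a Hilbert space. A set has \emph{positive density} if some invariant mean gives it positive mass. The difference set of such a set is syndetic. A set is syndetic exactly when every invariant mean gives it positive mass.

By the convergence theorem for commuting actions of an amenable group \cite{Aus,ZK}, a sequence $\lambda(g)\int\prod_iT_{n_ig}f_i\,d\mu$, with $\lambda\in\hat G$, $n_i\in\Z$ and $f_i\in L^\infty$, has the same average along all F{\o}lner sequences. (The character is accounted for by one more action, a rotation of the circle.) So all invariant means agree on such a sequence. In particular, for $H\le G$ we may compute $\E_{g\in G}x_g$ as $\E_{g\in G}\E_{h\in H}x_{g+h}$.

For subgroups $H_i\le G$ and any $G$-system, the \emph{box seminorms} are
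$$[f]_{H_1}=\|E(f|\mI_{H_1})\|_2,\qquad [f]_{H_1,\dots,H_{k+1}}^{2^{k+1}}=\E_{h\in H_{k+1}}[\Delta_hf]_{H_1,\dots,H_k}^{2^k}.$$
They do not depend on the order of the subgroups \cite{Host,TZ}. Moving a subgroup to the first place shows that enlarging it cannot increase the seminorm. Moving it to the last place shows that replacing it by a subgroup of finite index increases the seminorm by at most a constant factor. If $X$ is ergodic, Wiener's lemma gives
\begin{equation}\label{wiener}
[f]_{G,H}^4=\E_{h\in H}|\ip{T_hf}{f}|^2=\sum_{\chi\in\hat H}\|P_\chi f\|_2^4,
\end{equation}
where $P_\chi$ is the projection to the $\chi$-eigenspace of $H$. The following estimate is standard (compare \cite{Host}).

\begin{lem}\label{control}
Let $k\ge2$, $n_0,\dots,n_k\in\Z$, $\lambda\in\hat G$ and $|f_i|\le1$. In any $G$-system,
$$\Big|\E_g\lambda(g)\int\prod_{i=0}^kT_{n_ig}f_i\,d\mu\Big|\le[f_0]_{(n_1-n_0)G,\dots,(n_k-n_0)G}.$$
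\end{lem}
\begin{proof}
For $k=1$ and trivial $\lambda$ the inequality follows from the mean ergodic theorem. For the inductive step, translate so that $n_k=0$ and put $x_g=\lambda(g)\prod_{i<k}T_{n_ig}f_i$. By the van der Corput inequality, the square of the left side is at most
$$\|\E_gx_g\|^2\le\E_h|\E_g\ip{x_{g+h}}{x_g}|\le\E_h[\Delta_{n_0h}f_0]_{(n_1-n_0)G,\dots,(n_{k-1}-n_0)G}.$$
H\"older's inequality completes the induction.
\end{proof}

\section{Quadratic eigenfunctions}
A map $\xi:G\to\Xi$ between abelian groups is a \emph{quasi-homomorphism} if $\xi(g+h)-\xi(g)-\xi(h)$ takes finitely many values. We call it \emph{bounded} on a set if it takes finitely many values there. A \emph{symbol} is a quasi-homomorphism modulo bounded maps.

If $\xi$ is bounded on a set of positive density, then it is bounded on the difference set, and hence on $G$. Also, $\xi(ng)-n\xi(g)$ is bounded for each $n\in\Z$. Therefore
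\begin{equation}\label{cancel}
[G:nG]<\infty\quad\Longrightarrow\quad\text{multiplication by $n$ is injective on symbols.}
\end{equation}

The next result is the only structure theory we need. Its first step plays the role of the Balog--Szemer\'edi--Gowers theorem in Gowers' treatment of four-term progressions \cite{Gow1}.

\begin{thm}\label{inverse}
Let $(X,\mu,(S_g))$ be a $G$-system, not necessarily ergodic. Let $\Xi$ be a countable abelian group, and let $(e_\chi)_{\chi\in\Xi}$ be orthonormal functions of modulus one with $e_0=1$, $e_\chi e_{\chi'}\in S^1e_{\chi+\chi'}$ and $S_ge_\chi\in S^1e_\chi$. Let $f\in L^\infty$, and suppose that for some $\varepsilon>0$ the set
$$P=\{g:\ |\ip{S_gf}{e_\chi f}|>\varepsilon\text{ for some }\chi\}$$
has positive density. Then there are $u\in L^\infty$ with $\ip uf\ne0$ and a quasi-homomorphism $\xi:G\to\Xi$ such that $\{\bar e_{\xi(g)}S_gu:g\in G\}$ is precompact in $L^2$.
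\end{thm}
\begin{proof}
Assume $|f|\le1$, and choose the mean so that $P$ has positive mass. The unitary operators $\pi(g,\chi)=\bar e_\chi S_g$ form a projective representation of $\Gamma=G\times\Xi$. Put $w(v)=|\ip{\pi(v)f}{f}|^2$. By Bessel's inequality, $\sum_\chi w(g,\chi)\le1$. For $g\in P$ choose $\gamma_g=(g,\chi_g)$ with $w(\gamma_g)>\varepsilon^2$.

We use the following observation twice. If $\|y_h\|\le1$ in a Hilbert space, then the positive operator with quadratic form $\E_h|\ip{x}{y_h}|^2$ has trace at most $1$, again by Bessel's inequality.

\emph{Step 1: a set with few differences.} Let $F_g=\pi(\gamma_g)f\otimes\overline{\pi(\gamma_g)f}$ for $g\in P$, and $F_g=0$ otherwise. Then $\ip{F_g}{F_h}=w(\gamma_g-\gamma_h)$ for $g,h\in P$. The vector $\E_hF_h$ is non-zero, since its inner product with $f\otimes\bar f$ is positive. Hence $\E_g\E_h\ip{F_g}{F_h}>0$. So for some $\kappa>0$ we have $\E_h\ip{F_g}{F_h}\ge\kappa$ on a set $P_1\subseteq P$ of positive mass.

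Let $C$ be the compact operator with quadratic form $\E_h|\ip{x}{F_h}|^2$. Then $\|C^{1/2}F_g\|\ge\kappa$ on $P_1$. By compactness, there is $P_2\subseteq P_1$ of positive mass on which these vectors are within $\kappa$ of each other. For $g,g'\in P_2$ we get
$$\kappa^2/2\le\ip{CF_g}{F_{g'}}=\E_h1_P(h)w(\gamma_g-\gamma_h)w(\gamma_h-\gamma_{g'})\le r(\gamma_g-\gamma_{g'}),$$
where $r(v)=\E_h\sum_\chi w(v-(h,\chi))w(h,\chi)$. Since $\sum_\chi r(g,\chi)\le1$, the set $D=\{\gamma_g-\gamma_{g'}:g,g'\in P_2\}$ has at most $2/\kappa^2$ points above each element of $G$.

\emph{Step 2: the function.} Put $u=\E_h1_{P_2}(h)\ip{f}{\pi(\gamma_h)f}\,\pi(\gamma_h)f$. Then $|u|\le1$ and $\ip uf>0$. For $g\in P_2$ and $x\in L^2$, the Cauchy--Schwarz inequality and the invariance of the mean give
$$|\ip{\pi(-\gamma_g)u}{x}|^2\le\E_h\sum_{\chi:\,(h,\chi)\in D}|\ip{\pi(h,\chi)f}{x}|^2.$$
The right side does not depend on $g$, and it is summable as $x$ runs over an orthonormal basis. Hence $\{\pi(-\gamma_g)u:g\in P_2\}$ is precompact.

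\emph{Step 3: the symbol.} The pseudometric
\begin{equation}\label{rho}
\rho_u(v,v')=\min_{|z|=1}\|\pi(v)u-z\pi(v')u\|_2
\end{equation}
on $\Gamma$ is translation invariant, so sums and differences of totally bounded sets are totally bounded. By Step 2, $D$ is totally bounded. Its projection $P_2-P_2$ is syndetic, so finitely many translates of $D$ contain the graph of some map $\xi:G\to\Xi$. This gives the required precompactness.

Finally, $\ip{e_\chi u}{u}\to0$ as $\chi\to\infty$, so totally bounded subsets of $\{0\}\times\Xi$ are finite. Applying this to the points $(0,\xi(g+h)-\xi(g)-\xi(h))$ shows that $\xi$ is a quasi-homomorphism.
\end{proof}

Now let $X$ be ergodic, let $\Xi\le\hat G$ be its group of eigenvalues, and choose eigenfunctions $e_\chi$ of modulus one with $e_0=1$.

\begin{defn}
For $c\in\Z$ and a symbol $\xi:G\to\Xi$, let $\mA^c_\xi$ be the space of all $u\in L^\infty$ such that $\{\bar e_{\xi(g)}T_{cg}u:g\in G\}$ is precompact in $L^2$. We call its elements \emph{quadratic eigenfunctions}. Let $\mathcal Y_c$ be the $\sigma$-algebra generated by $\mA^c=\sum_\xi\mA^c_\xi$.
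\end{defn}

We have $\mA^c_\xi\mA^c_{\xi'}\subseteq\mA^c_{\xi+\xi'}$, and complex conjugation maps $\mA^c_\xi$ to $\mA^c_{-\xi}$. So $\mA^c$ is a unital $*$-algebra, and it is dense in $L^4(\mathcal Y_c)$. As in Step 3,
\begin{equation}\label{kernel}
\mA^c_\xi\neq\{0\}\quad\Longrightarrow\quad\xi\text{ is bounded on }G[c].
\end{equation}

\begin{prop}\label{char}
Suppose that $aG$ and $bG$ have finite index, and let $\lambda\in\hat G$. Then $\E_g\lambda(g)I_g(f_0,f_1,f_2,f_3)$ is unchanged when $f_0,f_3$ are conditioned on $\mathcal Y_s$ and $f_1,f_2$ are conditioned on $\mathcal Y_t$.
\end{prop}
\begin{proof}
By Lemma \ref{control}, the dependence on $f_i$ is controlled by $[f_i]_{aG,bG,cG}$, and hence by $[f_i]_{G,G,cG}$. Here $c=s$ for $i=0,3$ and $c=t$ for $i=1,2$. By \eqref{wiener},
$$[f]_{G,G,cG}^8=\E_g\sum_{\chi\in\Xi}|\ip{T_{cg}f}{e_\chi f}|^4.$$
If this is positive, then by Bessel's inequality Theorem \ref{inverse} applies with $S_g=T_{cg}$, and $E(f|\mathcal Y_c)\ne0$.
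\end{proof}

\section{Limit formula and positivity}\label{formula:sec}
In this section $X$ is ergodic, $a$ and $b$ are coprime, and we assume:
\begin{equation}\label{hyp}
\begin{gathered}
\text{$aG$, $bG$ and $G[q]+qG$ have finite index in $G$,}\\
\text{for some integer $q$ with $\gcd(s,t)\mid q$ and $q\mid s$.}
\end{gathered}
\end{equation}
We write $Q=G[q]$. If $ab$ is even, then $\gcd(s,t)=1$ and one can take $q=1$, $Q=\{0\}$.

\begin{lem}[The symbols agree]\label{symbols}
Let $f_i\in\mA^s_{\xi_i}$ for $i=0,3$ and $f_i\in\mA^t_{\xi_i}$ for $i=1,2$. If $\E_g\lambda(g)I_g(f_0,f_1,f_2,f_3)\ne0$ for some $\lambda\in\hat G$, then $\xi_0=-\xi_1=\xi_2=-\xi_3$ as symbols.
\end{lem}
\begin{proof}
Put $(m_i)=(s,t,t,s)$, and let $y,h,n_i$ be integers with $y+c_ih=m_in_i$ for all $i$. For $k\in G$, replacing every $f_i$ by $T_{m_in_ik}f_i$ turns $I_g$ into $I_{g+hk}$, so it preserves the modulus of the average.

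Write $T_{m_in_ik}f_i=e_{\chi_i}f_{i,k}$ with $\chi_i=\xi_i(n_ik)$. The $f_{i,k}$ range over a uniformly bounded precompact set. Hence there are $\kappa>0$ and finitely many quadruples $(f_i')$ such that, for every $k$, one of them satisfies
$$\Big|\E_g\int\big(\lambda+\textstyle\sum_ic_i\chi_i\big)(g)\;e_{\sum_i\chi_i}\;\prod_iT_{c_ig}f_i'\,d\mu\Big|\ge\kappa.$$
The functions $\lambda'(g)e_\chi(x)$ are orthonormal with respect to $\E_g\int d\mu$. By Bessel's inequality, $\sum\chi_i$ and $\sum c_i\chi_i$ take finitely many values as $k$ varies. Thus $\sum n_i\xi_i=\sum c_in_i\xi_i=0$ as symbols.

Apply this with $(y,h)=(0,t)$, $(n_i)=(0,a,b,t)$, and with $(y,h)=(-as,s)$, $(n_i)=(-a,0,s,b)$. In terms of $\zeta=\xi_2+\xi_3$, the four relations give
$$a(\xi_1+\xi_2)+t\zeta=0,\quad bt\zeta=0,\quad -a(\xi_0+\xi_3)+s\zeta=0,\quad bs\zeta=0.$$
By \eqref{cancel} we obtain $s\zeta=t\zeta=0$, $\xi_1=-\xi_2$ and $\xi_0=-\xi_3$. It remains to show that $\zeta=0$.

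Since $q\zeta=0$, the map $\zeta$ is bounded on $qG$, and the characters $\zeta(g)$ have finitely many restrictions to $qG$. As $Q+qG$ has finite index, it suffices to show that the characters $\zeta(h)$, $h\in Q$, have finitely many restrictions to $Q$. By \eqref{kernel}, $\xi_3$ is bounded on $Q$, so we may prove this for $\xi_2$ instead.

For some $g$ we have $\E_{h\in Q}\lambda(h)I_{g+h}\ne0$. Since $sQ=0$, this is an average over $Q$ for the three-point pattern $(0,a,b)$. Lemma \ref{control} and $bQ=Q$ give $[f_2]_{Q,tQ}>0$. So $\|E(\Delta_{th}f_2|\mI_Q)\|_2$ is bounded below on a set of positive density in $Q$.

Now $\Delta_{th}f_2=e_{\xi_2(h)}F_h$ with $F_h$ in a precompact set. The norm above is that of the projection of $F_h$ to the $Q$-eigenspace of $-\xi_2(h)|_Q$. A precompact set has projections of norm above a given positive level on only finitely many of these eigenspaces. Hence the quasi-homomorphism $h\mapsto\xi_2(h)|_Q$ is bounded on a set of positive density in $Q$, and therefore on $Q$.
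\end{proof}

\begin{lem}\label{phase}
Let $u,v\in\mA^s_\xi$, $u',v'\in\mA^t_\xi$ and $\varepsilon>0$. For all $g$ in some Bohr neighborhood of $0$,
$$\Big|I_g(u,\bar v',u',\bar v)-\int u\bar v\cdot T_{ag}(u'\bar v')\,d\mu\Big|=O(\varepsilon).$$
The implied constant does not depend on $\varepsilon$.
\end{lem}
\begin{proof}
We may assume $\|v\|_2=\|u'\|_2=1$. We have
$$I_g(u,\bar v',u',\bar v)=\int u\,T_{sg}\bar v\cdot T_{ag}(\bar v'\,T_{tg}u')\,d\mu.$$
So it suffices to find, for each $g$ in a Bohr neighborhood, an eigenfunction $\phi$ of modulus one such that in $L^2$
\begin{equation}\label{goal}
T_{tg}u'=\phi u'+O(\varepsilon),\qquad T_{sg}v=(T_{ag}\phi)v+O(\varepsilon).
\end{equation}

For $\gamma=(g,\chi)$ and $\gamma'=(g',\chi')$ in $\Gamma=G\times\Xi$, put
$$\pi(\gamma)=\overline{T_{ag}e_\chi}\,T_{sg},\qquad\pi'(\gamma)=\bar e_\chi T_{tg},\qquad\omega(\gamma,\gamma')=\chi(g')\overline{\chi'(g)}.$$
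Let $\Pi(\gamma)=\pi(\gamma)\otimes\overline{\pi'(\gamma)}$. A direct computation, using $s-t=2a$, gives
\begin{gather*}
\pi(\gamma)\pi(\gamma')=\omega^s\pi(\gamma')\pi(\gamma),\qquad\pi'(\gamma)\pi'(\gamma')=\omega^t\pi'(\gamma')\pi'(\gamma),\\
\Pi(\gamma)\Pi(\gamma')=\omega^a\,\Pi(\gamma+\gamma'),
\end{gather*}
where $\omega=\omega(\gamma,\gamma')$.

Let $\rho$ be the sum of the pseudometrics \eqref{rho} for $(\pi,v)$ and $(\pi',u')$, and let $R$ be the $\varepsilon$-ball around $0$. The graph of $\xi$ is totally bounded, and by \eqref{kernel} so is $Q\times\{0\}$. Partition these two sets into finitely many cells of diameter less than $\varepsilon$, and take differences within a cell whose projection has positive density. We see that $R$ projects onto a syndetic subset of $G$, and $R'=R\cap(Q\times\{0\})$ onto a syndetic subset of $Q$. By \eqref{hyp}, the set $\Sigma=\{\gamma'+q\gamma:\gamma'\in R',\gamma\in R\}$ has syndetic projection. It lies within $O(\varepsilon)$ of $0$.

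On $R\times R$, the commutation relations applied to $v$ and $u'$ show that $\omega^s$ and $\omega^t$ are $1+O(\varepsilon)$. Hence so is $\omega^q$. The form $\omega$ is bimultiplicative, and it is trivial on $R'\times R'$ and on $R'\times q\Gamma$. Therefore $\omega=1+O(\varepsilon)$ on $\Sigma\times\Sigma$.

Let $V=v\otimes\bar u'$. For $\gamma\in\Sigma$ we have $\Pi(\gamma)V=z(\gamma)V+O(\varepsilon)$ with $|z(\gamma)|=1$. Choose $\Sigma'\subseteq\Sigma$, with projection of positive density, on which $z$ varies by at most $\varepsilon$. For $\gamma=(g,\chi)\in\Sigma'+\Sigma'-\Sigma'-\Sigma'$, the multiplication rule for $\Pi$ gives $\Pi(\gamma)V=V+O(\varepsilon)$. Also $\rho(\gamma,0)=O(\varepsilon)$. So there is a single $z\in S^1$ with
$$\pi(\gamma)v=zv+O(\varepsilon),\qquad\pi'(\gamma)u'=zu'+O(\varepsilon).$$
This is \eqref{goal} with $\phi=ze_\chi$. Finally, if $S\subseteq G$ has positive density, then $S+S-S-S$ contains a Bohr neighborhood of $0$, by the Bogolyubov--F{\o}lner theorem \cite{Fol}.
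\end{proof}

For each Bohr neighborhood $B$ of $0$, choose an almost periodic function $\eta_B\ge0$ with mean $1$ which vanishes outside $B$. Fix an ultrafilter along which $B$ shrinks, and for a bounded sequence put
$$\Lambda_g\,x_g=\lim_B\E_g\eta_B(g)x_g.$$
Let $\mZ_c$ be the $\sigma$-algebra generated by the eigenfunctions of $cG$. The Koopman--von Neumann decomposition gives
\begin{equation}\label{kvn}
\Lambda_g\int F\cdot T_{cg}F'\,d\mu=\int E(F|\mZ_c)E(F'|\mZ_c)\,d\mu.
\end{equation}
Define a sesquilinear form on the algebraic tensor product $L^\infty\otimes L^\infty$ by
$$\mB(u\otimes u',v\otimes v')=\Lambda_gI_g(u,\bar v',u',\bar v).$$

\begin{thm}[Limit formula]\label{positive}
Assume \eqref{hyp}. Let $F=\sum_ju_j\otimes u_j'$ with $u_j\in\mA^s_{\xi_j}$ and $u'_j\in\mA^t_{\xi'_j}$. Then
$$\mB(F,F)=\sum_\xi\Big\|\sum_{j:\ \xi_j=\xi_j'=\xi}u_j\otimes u_j'\Big\|^2_{L^2(X\times_{\mZ_a}X)}.$$
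Moreover, $\mB$ is positive semidefinite on all of $L^\infty\otimes L^\infty$.
\end{thm}
\begin{proof}
Each $\eta_B$ is a uniform limit of linear combinations of characters. By Lemma \ref{symbols}, the term indexed by $(j,l)$ vanishes unless $\xi_j=\xi_j'=\xi_l=\xi_l'$. In that case it equals $\int E(u_j\bar u_l|\mZ_a)E(u_j'\bar u_l'|\mZ_a)\,d\mu$, by Lemma \ref{phase} and \eqref{kvn}. This proves the formula.

For the last claim, use Proposition \ref{char} to pass to $\mathcal Y_s$ and $\mathcal Y_t$. Then approximate in $L^4$ by elements of $\mA^s$ and $\mA^t$, and apply H\"older's inequality.
\end{proof}

\section{Proof of the Khintchine type recurrence}
Condition (i) allows $bG$ to have infinite index, so we first split off the $b$-torsion.

\begin{lem}\label{lower}
Let $G=N\oplus K$, where $bN=0$ and $[K:bK]<\infty$, and let $X$ be ergodic. If $f\in L^\infty$ and $[f]_{G,N,K}>0$, then $[f]_{N,K}>0$.
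\end{lem}
\begin{proof}
Let $\Xi\subseteq\hat N$ be the countable set of eigenvalues of $N$. The supports of the $K$-translates of a non-zero $N$-eigenfunction are $N$-invariant and cover $X$. Patching these translates together, we find an eigenfunction $\phi_\chi$ of modulus one for each $\chi\in\Xi$. It is unique up to an $N$-invariant factor. Thus $\Xi$ is a group. On $X\times_{\mI_N}X$ the functions $e_\chi=\phi_\chi\otimes\bar\phi_\chi$ are $K$-invariant, orthonormal and multiplicative in $\chi$.

For $F=f\otimes\bar f$ and the diagonal action of $K$ we have $\ip{T_kF}{e_\chi F}=\|P_\chi\Delta_kf\|_2^2$. By \eqref{wiener}, Theorem \ref{inverse} applies to $F$. The resulting symbol is zero by \eqref{cancel}, because $b\Xi=0$. So $F$ correlates with a function whose $K$-orbit is precompact, and $\E_k|\ip{T_kF}{F}|^2>0$. Since $\ip{T_kF}{F}=[\Delta_kf]_N^2$ is non-negative and bounded, its mean $[f]_{N,K}^4$ is positive.
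\end{proof}

The next lemma is a version of the magic and sated extensions of \cite{Host,Aus}.

\begin{lem}\label{magic}
Let $X$ be an ergodic $N\oplus K$-system and $f\in L^\infty(X)$. There is an ergodic extension in which $f'=f-E(f|\mI_N\vee\mI_K)$ satisfies $[f']_{N,K}=0$.
\end{lem}
\begin{proof}
Build a tower of ergodic extensions, where the $j$-th maximizes $\|E(f|\mI_N\vee\mI_K)\|_2$ up to $1/j$ among the ergodic extensions of the previous one. Let $\tilde X$ be the inverse limit, and define $f'$ there. The norm cannot increase further, so $f'$ stays orthogonal to $\mI_N\vee\mI_K$ in every ergodic extension of $\tilde X$.

Let $\nu$ be the measure on $\tilde X^4$ given by
$$\int f_0\otimes f_1\otimes f_2\otimes f_3\,d\nu=\E_{k\in K}\E_{n\in N}\int f_0\,T_nf_1\,T_kf_2\,T_{n+k}f_3.$$
It is invariant under the action $\mathrm{id}\times T_n\times T_k\times T_{n+k}$. Almost every ergodic component extends $\tilde X$ through the last coordinate, and each of the other coordinates is invariant under $N$ or $K$. Hence $[f']_{N,K}^4=\int f'\otimes\bar f'\otimes\bar f'\otimes f'\,d\nu=0$.
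\end{proof}

\begin{prop}\label{bound}
Let $a,b$ be coprime and $G=N\oplus K$, where $bN=0$ and $K$ satisfies \eqref{hyp}. For every ergodic $G$-system and every measurable $f:X\to[0,1]$,
$$\Lambda_{k\in K}\,\E_{n\in N}\,I_{n+k}(f)\ge\Big(\int f\,d\mu\Big)^4.$$
\end{prop}
\begin{proof}
Pass to the extension of Lemma \ref{magic}. By Lemma \ref{lower}, $[f']_{G,N,K}=0$. Now $aG$ has finite index in $G$, $bG$ has finite index in $K$, and $cG\supseteq N$ for $c\in\{s,t\}$. So $[f']_{aG,bG,cG}=0$, and by Lemma \ref{control} we may replace $f$ by $E(f|\mI_N\vee\mI_K)$.

The conditional expectations on $\mI_K$ and $\mI_N$ commute, so these factors are independent by ergodicity. Thus $f$ lives on a product $Y\times W$, where $N$ acts only on $Y$, $K$ acts only on $W$, and both actions are ergodic. By approximation in $L^1$ we may assume that $f=\sum_j1_{Y_j}\otimes f_j$ for a finite partition $(Y_j)$ of $Y$ with measures $p_j$.

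Since $bN=0$ and $aN=N$, the mean ergodic theorem gives
$$\E_nI_{n+k}(f)=\sum_{j,l}p_jp_l\,I_k(f_j,f_l,f_j,f_l).$$
So the quantity to be bounded is $\mB(F,F)$, for the system $W$ and $F=\sum_jp_jf_j\otimes f_j$. By Theorem \ref{positive} and the Cauchy--Schwarz inequality, it is at least $|\mB(F,1\otimes1)|^2$. By \eqref{kvn},
\[\mB(F,1\otimes1)=\sum_jp_j\|E(f_j|\mZ_b)\|_2^2\ge\Big(\int f\,d\mu\Big)^2.\qedhere\]
\end{proof}

Put $H=dG$, $a'=a/d$ and $b'=b/d$. Conditions (ii) and (iii) are the same for $(G,a,b)$ and for $(H,a',b')$. Condition (i) holds for $(G,a,b)$ if and only if $[G:H]<\infty$ and it holds for $(H,a',b')$. Here we use $b^2G=db'^2H$ and $[b'^2H:db'^2H]\le[G:dG]$.

\begin{proof}[Proof of sufficiency in Theorem \ref{main}]
Syndetic subsets of $H$ pull back under $g\mapsto dg$ to syndetic subsets of $G$. So it suffices to treat the pattern $(a',b')$ for the restricted action of $H$. We drop the primes.

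Assume (i), and put $N=H[b]$, $K=bH$. Then $H/(N+K)\cong bH/b^2H$ is finite, and $aK$, $bK$ have finite index in $K$. We check the rest of \eqref{hyp} for $K$. If $ab$ is even, take $q=1$. Otherwise $\gcd(s,t)=2$, and after changing the sign of $b$ if necessary we have $[sK:2sK]<\infty$. If $s=0$, take $q=0$. If $s\ne0$, let $q$ be the largest power of $2$ dividing $s$. Since $qK=sK+2qK$, the index $[qK:2qK]$ is finite. Hence $K/(K[q]+qK)\cong qK/q^2K$ is finite.

The external sum $N\oplus K$ acts on $X$ through a finite index subgroup of $G$, so it has finitely many ergodic components. Apply Proposition \ref{bound} to each of them and use convexity. For some $B$, the average of $I_{n+k}(1_A)$ with weight $\eta_B(k)$ exceeds $\mu(A)^4-\varepsilon$. This average is the same for all invariant means on $N\oplus K$. Hence $I_{n+k}(1_A)>\mu(A)^4-\varepsilon$ on a syndetic set, whose image in $H$ is syndetic.

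In case (ii), the subgroup $H_1\oplus H_2=H[a]\oplus H[b]$ has finite index in $H$. For $g=x+y$ in it, the pattern is $\{0,bx,ay,bx+ay\}$. In case (iii) the same is true for $H_1\oplus H_2=H[2]\oplus H[b]$. In both cases $bH_1=H_1$ and $aH_2=H_2$. So every invariant mean on $H_1\oplus H_2$ gives $I_g(1_A)$ the value $[1_A]_{H_1,H_2}^4\ge\mu(A)^4$, and syndeticity follows.
\end{proof}

\section{Counterexamples}
A statement holds for \emph{generic} $g$ if it holds outside finitely many cosets of subgroups of infinite index. The exceptional set then has mean zero, so it is not syndetic.

\begin{defn}
A \emph{counterexample} for $(G,a,b)$ is a $G$-system with a set $A$ and a constant $\kappa>0$ such that $I_g(1_A)\le\mu(A)^4-\kappa$ for generic $g$.
\end{defn}

An ergodic counterexample refutes the large intersections property. A counterexample for a quotient of $G$ is one for $G$. If $0,ag,bg,sg$ are distinct for generic $g$, we may use a function $f:X\to[0,1]$ in place of $1_A$: take the product with the Bernoulli system $[0,1]^G$, which preserves ergodicity, and let $A=\{(x,z):z_0<f(x)\}$.

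Until the final proof, $a$ and $b$ are coprime and non-zero. The auxiliary systems are constructed in Appendix \ref{systems}.

\subsection{Non-symmetric bilinear forms}
\begin{prop}\label{exotic}
If $[bG:b^2G]=\infty$, there is an ergodic counterexample.
\end{prop}
\begin{proof}
By Lemma \ref{groups} we may take $G=(\Z/pq\Z)^\omega$, where $p\mid b$ is prime and $q$ is the largest power of $p$ dividing $b$. Multiplication by $a$ is an automorphism, so we may also assume $a=1$. Note that $G[b]=pG$.

Let $G$ act through $G/pG$ on the system $Y=Y_{p,D}$ of Lemma \ref{quadratic}, with $D$ large. In this proof $u,L,M,\theta$ denote only the first four coordinates of the functions defined there.

\emph{The function.} Suppose that we are given finitely many bounded weights $w_i\ge0$ on $Y$, and functions $\ell_i(g,y)\in\F_p$ which are additive in $g$. Lemma \ref{fields}, with the subgroup $bG$, provides functions $\varphi_i$ with $T_{bg}\varphi_i=e(\ell_i(g,y)/p)\varphi_i$. For small $\varepsilon$, the function
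$$f=\tfrac12+\varepsilon\sum_i\sqrt{w_i}\,(\varphi_i+\bar\varphi_i)$$
takes values in $[0,1]$ and has integral $1/2$. For generic $g$, the pairs $\{0,bg\}$ and $\{g,g+bg\}$ lie in different cosets of $bG$. Therefore
\begin{equation}\label{kk}
I_g(f)=\int_Y\big(\tfrac14+\varepsilon^2k(g,y)\big)\big(\tfrac14+\varepsilon^2k(g,T_gy)\big)\,dy,
\end{equation}
where $k(g,y)=\sum_i2w_i(y)\cos(2\pi\ell_i(g,y)/p)$.

\emph{Classes.} We group the indices into classes. Each class $C$ has a vector $\kappa_C\in\F_p^4$ and its own coordinate of $Y$ beyond the first four. Let $n_C(g,y)$ be the difference of the two linear functions in that coordinate. For $i\in C$ we choose $r_i\in\F_p^4$, a weight $w_i=w_i(u)$, and
$$\ell_i=\kappa_C\cdot L+r_i\cdot(L+M)+n_C.$$
Fix a generic $g$, and let $u'=u(T_gy)=u+L+M+\theta$. Then $u$, $u'$ and the $n_C$ are independent and uniform, and $n_C(g,T_gy)=n_C(g,y)$. The $n_C$ are also independent of $(u,L,M)$. Averaging over them shows that $\int k\,dy=0$, and that different classes do not interact in \eqref{kk}. For $i,j\in C$,
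$$\ell_i(g,y)-\ell_j(g,T_gy)=(r_i-r_j)\cdot(u'-u)-(\kappa_C+r_i+r_j)\cdot\theta.$$
Hence $I_g(f)=\frac1{16}+m\varepsilon^4\sum_CJ_C$, where $m=4$ if $p=2$, $m=2$ otherwise, and
$$J_C=\re\sum_{i,j\in C}\E_{u,u'}\,w_i(u)w_j(u')\,e\Big(\frac{(r_i-r_j)\cdot(u'-u)-(\kappa_C+r_i+r_j)\cdot\theta}p\Big).$$

\emph{Choice of the classes.} For each $\kappa\ne0$, take a class with a single index, $r=0$ and $w=1$. These classes contribute $p^41_{\theta=0}-1$ in total.

Next, let $\tau=\lfloor p/2\rfloor$, so that $\cos(2\pi\tau/p)\le-1/2$. For each $\kappa\in\F_p^4$ take a class with four indices, where $r_1,\dots,r_4$ is the standard basis and
$$w_i=p^41_{u=u_i},\qquad u_i=\tau(r_1+\dots+r_{i-1}).$$
Then $(r_i-r_j)\cdot(u_j-u_i)=\tau$ for $i\ne j$. Summing over $\kappa$, these classes contribute
$$p^41_{\theta=0}\big(4+12\cos(2\pi\tau/p)\big)\le-2p^41_{\theta=0}.$$
So $\sum_CJ_C\le-1$ whatever the value of $\theta$, and $I_g(f)\le\frac1{16}-2\varepsilon^4$.
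\end{proof}

\begin{prop}\label{dyadic}
If $a,b$ are odd and $[sG:2sG]=[tG:2tG]=\infty$, there is an ergodic counterexample.
\end{prop}
\begin{proof}
Here $st\ne0$. After changing the sign of $b$ if necessary, $4\mid s$ and $t\equiv2\pmod4$. By Lemma \ref{groups} we may take $G=(\Z/2q\Z)^\omega$, where $q$ is the largest power of $2$ dividing $s$. Then $G[s]$ and $G[t]$ lie in $2G$.

Let $G$ act through $G/2G$ on $Y_{2,D}$, with $D$ even. Lemma \ref{fields}, with the subgroups $sG$ and $tG$, gives functions $\varphi_j,\psi_j$ for $j\le D$ with
$$T_{sg}\varphi_j=(-1)^{L_j(g,y)}\varphi_j,\qquad T_{tg}\psi_j=(-1)^{M_j(g,y)}\psi_j.$$
Let $A$ be the set where $u\in\F_2^D$ has exactly $D/2$ ones, $\im\varphi_j>0$ whenever $u_j=1$, and $\im\psi_j>0$ whenever $u_j=0$. Then $\mu(A)=\sigma2^{-D}$, where $\sigma=\binom D{D/2}2^{-D}\ge1/(D+1)$.

Let $g$ be generic, and suppose that the four points $x_i=T_{c_ig}x$ lie in $A$. The points $x_0,x_3$ lie over $y$, and $x_1,x_2$ lie over $T_gy$. With $L=L(g,y)$ and $M'=M(g,T_gy)$ we have $u':=u(T_gy)=u+L+M'$.

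Comparing $x_0$ with $x_3$ gives $L_j=0$ whenever $u_j=1$. Comparing $x_1$ with $x_2$ gives $M'_j=0$ whenever $u'_j=0$. So no $j$ has $u_j=1$ and $u_j'=0$. As $u$ and $u'$ have the same number of ones, $u=u'$. It follows that $L=M'=0$.

These conditions on $y$ have probability $\sigma2^{-2D}$. Given $y$, we require $D$ signs at $x_0$, $D$ signs at $x_1$, and the signs of $D/2$ of the $\im\varphi_j$ at $x_2$. All of these are independent. Thus $I_g(1_A)\le\sigma2^{-9D/2}$, which is less than $\sigma^42^{-4D}$ for large $D$.
\end{proof}

\subsection{Two sides of infinite index}
\begin{prop}\label{square}
Suppose that $aG$ and $bG$ have infinite index. Suppose also that either $G$ has unbounded exponent, or $[G:rG]=\infty$ for a prime $r\nmid ab$. Then there is an ergodic counterexample.
\end{prop}
\begin{proof}
Suppose first that $r=2$. Lemma \ref{fields} with trivial characters gives independent random signs $\alpha,\beta,\gamma$ attached to the cosets of $aG$, $bG$ and $2G$. Put
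\begin{equation}\label{triangle}
f=\tfrac12+\varepsilon(\alpha\beta+\alpha\gamma-\beta\gamma),\qquad\varepsilon=\tfrac16.
\end{equation}
For generic $g$, any two of the four points share exactly one of the three signs. In the expansion of $I_g(f)$ the terms of degree one and two in $\varepsilon$ vanish, and each triple of points contributes $-\varepsilon^3/2$. We get $I_g(f)=\frac1{16}-2\varepsilon^3+3\varepsilon^4<\frac1{16}$.

For the other cases, let $U$ and $\phi_j$ be as in Lemma \ref{negative}, and let $u$ be a $U$-valued function on an ergodic system. Lemma \ref{fields} with trivial characters gives independent uniform phases $\alpha_j$ and $\beta_j$ attached to the cosets of $aG$ and $bG$. For small $\varepsilon$ put
\begin{equation}\label{block}
f=\tfrac12+2\varepsilon\sum_j\re\big(\alpha_j\beta_j\phi_j(u)\big).
\end{equation}
Let $g$ be generic, and suppose that $T_{c_ig}u=u+c_iv+c_i^2\theta$, where $u,v$ are independent and uniform and $\theta$ is constant. After averaging over the phases, a non-constant term survives only if all four points use the same $j$, with conjugation at $a,b$ or at $0,s$. Hence
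\begin{equation}\label{gain}
I_g(f)=\tfrac1{16}+2\varepsilon^4\sum_j\re\Psi_{\phi_j}(\theta)\le\tfrac1{16}-\varepsilon^4.
\end{equation}
If $r$ is odd, the system $Y_{r,2}$ has the required form, and we are done.

If $G$ has unbounded exponent, it has a homomorphism $\chi:G\to\T$ with infinite image. Take the system of Lemma \ref{bracket} with $D=4n$. Define $f_1,\dots,f_n$ by \eqref{block}, using disjoint blocks of four coordinates of $u$ and independent phases. Let $J$ be a short interval around $1/2$, and put $f=1_J(z)f_1\cdots f_n$.

Suppose that $z+c_i\chi(g)\in J$ modulo $1$ for all $i$. As $a,b$ are coprime, $\chi(g)$ has a lift $\tau=O_{a,b}(|J|)$. If $|J|$ is small in terms of $a,b$, then $z+c_i\tau\in[0,1)$ for all $i$. Conditionally on such $z$ the blocks are independent, and \eqref{gain} holds for each. So $I_g(f)\le|J|(\frac1{16}-\varepsilon^4)^n$ for generic $g$. For large $n$ this is less than $(\int f)^4=|J|^416^{-n}$.
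\end{proof}

\begin{rem}\label{three}
The function \eqref{triangle} is related to the examples for corners in \cite{Chu,Man}. Suppose that $a,b$ are coprime and that $aG$, $bG$, $(b-a)G$ all have infinite index. Attaching $\gamma$ to the cosets of $(b-a)G$ gives $\int f\,T_{ag}f\,T_{bg}f=\frac18-\varepsilon^3$ for generic $g$. Together with \cite[Theorem 1.13]{ABS}, this answers \cite[Question 1.18]{ABS}. For coprime $a,b\in\mathbb N$, the three-point pattern has large intersections in $(\mathbb Q_{>0},\cdot)$ if and only if $1\in\{a,b,|b-a|\}$.
\end{rem}

\subsection{Non-ergodic counterexamples}
These are needed when $dG$ has infinite index. They use the skew product of \cite[Theorem 2.1]{BHK}; compare also \cite[Theorem 1.14]{ABS}.

\begin{prop}\label{linear}
There is a counterexample, not necessarily ergodic, in each of the following cases.
\begin{enumerate}
\item $G$ has unbounded exponent.
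\item $[G:rG]=\infty$ for an odd prime $r\nmid ab$.
\item $a,b$ are odd and $[2G:4G]=\infty$.
\end{enumerate}
\end{prop}
\begin{proof}
By Lemma \ref{groups} we may assume that $G$ is an infinite subgroup of $\T$, or $\F_r^\omega$, or $(\Z/4\Z)^\omega$, respectively. Take $U$ and $f$ from the corresponding case of Lemma \ref{few}. Let $G$ act on $\Hom(G,U)\times U$ by $T_g(\omega,u)=(\omega,u+\omega(g))$.

In the last two cases $\omega(g)$ is uniform in $U$ for generic $g$. In the first case its law tends weakly to Haar measure as $g$ leaves finite sets, and $\int\prod_if(u+c_iv)\,du$ is continuous in $v$. So the claim follows from Lemma \ref{few}.
\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{main}]
Assume that (i)--(iii) fail for both orders of $a,b$. A counterexample $X$ for $(H,a',b')$ gives one for $(G,a,b)$ by co-induction. Namely, let $G$ act by shifts on
$$\{x:G\to X\ :\ x(g+h)=T_hx(g)\text{ for all }g\in G,\ h\in H\},$$
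with independent values on distinct cosets of $H$, and use the set $\{x:x(0)\in A\}$. If $[G:H]=\infty$, this system is ergodic, because a cylinder set is independent of a generic shift of any other. If $X$ is ergodic, then almost every ergodic component of this system projects to $\mu$, and is itself a counterexample.

So we need a counterexample for $(H,a',b')$, which has to be ergodic only if $[G:H]<\infty$. We drop the primes. By Proposition \ref{exotic} we may assume that $[aH:a^2H]$ and $[bH:b^2H]$ are finite. If $H$ has bounded exponent, write $H_r$ for its $r$-primary part. Since $abH$ is infinite, Lemma \ref{groups} then gives a prime $r\nmid ab$ with $[H:rH]=\infty$.

Suppose that $[G:H]<\infty$. If $aH$ or $bH$ has finite index, then the failure of (i) is the hypothesis of Proposition \ref{dyadic}. Otherwise Proposition \ref{square} applies.

Suppose that $[G:H]=\infty$. Proposition \ref{linear} applies unless all of the following hold: $H$ has bounded exponent, $H_r$ is finite for all odd $r\nmid ab$, $a$ and $b$ are odd, $H_2$ is infinite, and $2H_2$ is finite. In this situation $2aH$ is infinite, since (iii) fails. By Lemma \ref{groups}, this forces $H_r$ to be infinite for some $r\mid b$. So $bH$ has infinite index, and by symmetry so does $aH$. Proposition \ref{square} applies with $r=2$.
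\end{proof}

\appendix
\section{Three constructions of systems}\label{systems}
\begin{lem}\label{fields}
Let $Y$ be an ergodic $G$-system. For $j\le n$, let $N_j\le G$ have infinite index and let $\xi_j:Y\to\hat N_j$ be measurable and $N_j$-invariant. There is an ergodic extension of $Y$ with $S^1$-valued functions $\varphi_j$ such that $T_h\varphi_j=\xi_j(y)(h)\varphi_j$ for $h\in N_j$. Conditionally on $y$, the variables $T_g\varphi_j$, for $j\le n$ and $g$ in a transversal of $N_j$, are independent and uniform.
\end{lem}
\begin{proof}
Consider the pairs $(y,z)$, where $z_j:G\to S^1$ satisfies $z_j(g+h)=\xi_j(T_gy)(h)z_j(g)$ for $h\in N_j$. The fiber over $y$ is a coset of $\prod_j(S^1)^{G/N_j}$, and we give it Haar measure. Put $T_g(y,z)=(T_gy,z(\cdot+g))$ and $\varphi_j=z_j(0)$. If $F,F'$ depend on $y$ and finitely many coordinates of $z$, then $F$ and $T_gF'$ are conditionally independent over $Y$ for generic $g$. This gives ergodicity.
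\end{proof}

Let $V=\F_p^\omega$, viewed as a dense subgroup of its dual $\hat V=\F_p^{\mathbb N}$. Identify $\F_p^\omega$ with $V^D\times V^D$, and let $Y_{p,D}=\hat V^D\times\hat V^D\times\F_p^D$ with Haar measure. For $g=(g',g'')$ and $y=(y',y'',u)$, define elements of $\F_p^D$ by coordinatewise pairing:
$$L(g,y)=g'\cdot y'',\qquad M(g,y)=g''\cdot y',\qquad\theta(g)=g'\cdot g''.$$

\begin{lem}\label{quadratic}
The formula $T_gy=(y'+g',y''+g'',u+L+M+\theta)$ defines an ergodic action. It satisfies
\begin{gather*}
L(g,T_gy)=L+\theta,\qquad M(g,T_gy)=M+\theta,\\
u(T_{cg}y)=u+c(L+M)+c^2\theta.
\end{gather*}
For generic $g$, the variables $u,L,M$ are independent and uniform.
\end{lem}
\begin{proof}
The identities are immediate, and the last claim holds when all $2D$ components of $g$ are non-zero. Expand a bounded invariant function in characters $\kappa$ of the variable $u$. The coefficients satisfy
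$$F_\kappa(y'+g',y''+g'')=\overline{\kappa(L+M+\theta)}\,F_\kappa(y',y'').$$
So $F_0$ is constant. For $\kappa\ne0$, choose $g_n\to0$ in $\hat V^{2D}$ such that the characters $\kappa(L(g_n,\cdot)+M(g_n,\cdot))$ are distinct. The left side tends to $F_\kappa$ in norm, and the right side tends to $0$ weakly. Hence $F_\kappa=0$.
\end{proof}

\begin{lem}\label{bracket}
Let $\chi:G\to\T$ be a homomorphism with infinite image, and let $D\ge1$. There is an ergodic action on a product space $[0,1)\times\Omega\times\T^D$ which rotates the first coordinate by $\chi$ and has the following property. If $\tau\in\R$ lifts $\chi(g)\ne0$, there are $\theta\in\T^D$ and a uniformly distributed $v:\Omega\to\T^D$ such that the last coordinate of $T_{cg}(z,\omega,u)$ is $u+cv(\omega)+c^2\theta$ whenever $c\in\Z$ and $z+c\tau\in[0,1)$.
\end{lem}
\begin{proof}
Let $R\le\R$ be the preimage of $\chi(G)$. It is countable and dense. Let $\psi$ be a Haar random additive homomorphism from the ring generated by $R$ to $\T^D$. Put $\Omega=\Hom(R,\T^D)$ and $\iota(\tau)=2\psi(\tau\,\cdot)\in\Omega$. Then $R$ acts on $\R\times\Omega\times\T^D$ by
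$$T_\tau(z,\omega,u)=\big(z+\tau,\ \omega+\iota(\tau),\ u+\omega(\tau)+\psi(\tau^2)\big).$$
The quotient by $\Z\le R$ has fundamental domain $[0,1)\times\Omega\times\T^D$ and carries an action of $\chi(G)=R/\Z$. The stated property holds with $v=\omega(\tau)$ and $\theta=\psi(\tau^2)$.

For $0\ne\sigma\in R^D$, the character $\tau\mapsto e(\sum_j\psi_j(2\tau\sigma_j))$ of $R$ is Haar distributed. Its values at distinct points $\tau_n\to0$ are orthonormal random variables, so almost surely they do not tend to $1$. Fix $\psi$ for which all these characters are discontinuous. By duality, $\{(\tau,\iota(\tau)):\tau\in R\}$ is dense in $\R\times\Omega$. In particular, there are distinct $\tau_n$ with $(\tau_n,\iota(\tau_n))\to0$. Ergodicity now follows as in Lemma \ref{quadratic}, with convergence taken locally in $L^2$.
\end{proof}

\section{Abelian groups and two computations}
\begin{lem}\label{groups}
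Let $G$ be a countable abelian group and $c\ne0$.
\begin{enumerate}
\item If $[G:cG]=\infty$, then $[G:pG]=\infty$ for some prime $p\mid c$.
\item Let $p$ be prime and let $q$ be its largest power dividing $c$. If $[cG:pcG]=\infty$, then $(\Z/pq\Z)^\omega$ is a quotient of $G$.
\item If $G$ has unbounded exponent, it has a character with infinite image.
\item Let $G$ have bounded exponent, and let $r$ be prime. Then $G_r$ is infinite if and only if $[G:rG]=\infty$. If $[cG:c^2G]<\infty$ and $r\mid c$, then $cG_r$ is finite.
\end{enumerate}
\end{lem}
\begin{proof}
We have $[M:mnM]\le[M:mM][M:nM]$ for every abelian group $M$. This gives (1). It also shows that if $M/cM$ is finite and a power of $c$ kills $M$, then $M$ is finite, which gives (4).

For (2), $cG/pcG$ is a quotient of $qG/pqG$. By Pr\"ufer's theorem $G/pqG$ is a direct sum of cyclic groups, and so infinitely many of them have order $pq$. For (3), if every character has finite order, then $\hat G$ has bounded exponent by Baire's theorem, and hence so does $G$.
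\end{proof}

For a function $\phi$ on a compact abelian group $U$, and $u_i=u+c_iv+c_i^2\theta$, put
$$\Psi_\phi(\theta)=\iint\phi(u_0)\overline{\phi(u_1)\phi(u_2)}\phi(u_3)\,du\,dv.$$

\begin{lem}\label{negative}
Let $a,b$ be coprime with $|a|,|b|\ge2$. Let $U=\T^4$, or $U=\F_r^2$ for an odd prime $r\nmid ab$. There are finitely many bounded functions $\phi_j$ with $\sum_j\re\Psi_{\phi_j}(\theta)\le-1/2$ for all $\theta\in U$.
\end{lem}
\begin{proof}
We first find a continuous $\phi$ with $\re\Psi_\phi(0)<0$. On $\F_r^2$, take $\phi=e(\mathrm N(u)/r)$, where $\mathrm N$ is the norm form of $\F_{r^2}$. Then $\Psi_\phi(0)=\E_ve(2ab\,\mathrm N(v)/r)=-1/r$.

On $\T$, consider $1+ie(au)+e(bu)+e(su)$. The quadruples of frequencies which contribute to $\Psi(0)$ have the form $m(1,1,1,1)+n(b,s,0,a)$ with $m,n\in\Z$. There are four with $n=0$, one for each of $n=\pm1$, and no others. So $\Psi(0)=4+2i$. The fourth tensor power of this function has $\Psi(0)=-112+384i$.

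Rescale so that $\re\Psi_\phi(0)\le-2$. Choose a trigonometric polynomial $F\ge0$ with $\hat F\ge0$ and $\hat F(0)=1$, such that $F(1+\re\Psi_\phi)\le1/2$ everywhere. For finite $U$ take $F=|U|1_{\{0\}}$. On $\T^4$ take a normalized high power of $\prod_i(1+\cos2\pi\theta_i)$.

Let the $\phi_j$ be the functions $\hat F(\kappa)^{1/4}\kappa(u)$ for $\kappa\ne0$, and $\hat F(\kappa)^{1/4}\kappa(u)\phi(2abu)$ for all $\kappa$, where $\kappa$ runs over the support of $\hat F$. Since $u_0-u_1-u_2+u_3=2ab\theta$,
\[\sum_j\re\Psi_{\phi_j}(\theta)=F(2ab\theta)\big(1+\re\Psi_\phi(2ab\theta)\big)-1\le-\tfrac12.\qedhere\]
\end{proof}

\begin{lem}\label{few}
Let $a,b$ be coprime and non-zero. Let $U_0=\T$, or $U_0=\F_r$ for an odd prime $r\nmid ab$, or $U_0=\Z/4\Z$ with $a,b$ odd. For some $U=U_0^D$ there is $f:U\to[0,1]$ with
$$\iint\prod_{i=0}^3f(u+c_iv)\,du\,dv<\Big(\int f\Big)^4.$$
The function $f$ is an indicator, except when $U_0=\F_r$ and the $c_i$ are distinct modulo $r$.
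\end{lem}
\begin{proof}
For $U_0=\T$ we use Behrend's idea \cite{Beh}. Fix $\eta$ small in terms of $a,b$, and let $S=\{u\in\T^7:\eta^2\le|u|^2\le\eta^2+\gamma\}$. Its measure is comparable to $\gamma$ as $\gamma\to0$. If all $u+c_iv$ lie in $S$, then $v=O(\eta)$ by coprimality, and we may compute in $\R^7$. The quadratic $c\mapsto|u+cv|^2$ varies by at most $\gamma$ over three distinct integers, so $|v|^2=O(\gamma)$. For $f=1_S$ the left side is $O(\gamma^{9/2})=o(\gamma^4)$.

If $U_0=\F_r$ and the $c_i$ are distinct modulo $r$, take $D=1$ and $f=\frac12-\varepsilon\sum_{k\ne0}e(ku/r)$. The left side is $\frac1{16}-2(r-1)\varepsilon^3+O(\varepsilon^4)$.

In the remaining cases $a\equiv\pm b$ in $U_0$, so the pattern contains a three-term progression with difference $av$. It suffices to find $S\subseteq U$ with fewer than $|S|^4/|U|^2$ solutions to $x+z=2y$. If all solutions are trivial, this means $|S|^3>|U|^2$.

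For $r\ge5$, let $S$ be the largest intersection of $\{0,\dots,\frac{r-1}2\}^D$ with a sphere centered at $0$. It has only trivial solutions, and $|S|\ge(\frac{r+1}2)^D/(Dr^2)$. Since $(\frac{r+1}2)^3>r^2$, a large $D$ works.

For $r=3$, take the $20$ non-zero zeros of $x_1^2+x_2^2+x_3^2-x_4^2$ in $\F_3^4$, the classical cap. This form has no totally isotropic plane, so $S$ contains no line. We have $20^3>81^2$.

For $\Z/4\Z$ we use a set of Elsholtz and Pach \cite{EP}: the points of $\{0,1,2\}^D$ with exactly $w$ even coordinates. In a solution, $x\equiv z\pmod2$, and $x_i=1$ forces $y_i=1$. So $x,y,z$ have the same odd coordinates, and $x=z$. There are $\binom Dw4^w$ solutions, while $|S|=\binom Dw2^w$. We therefore need $\binom Dw^34^w>16^D$. For some $w$ we have $\binom Dw4^{w/3}\ge(1+4^{1/3})^D/(D+1)$. Since $(1+4^{1/3})^3>17$, a large $D$ works.
\end{proof}

\end{document}
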